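\documentclass[11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RD}{\mathbb{R}^{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}^{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dm}{\widetilde{\partial}}
\newcommand{\ds}{\partial_{z}^{\sigma}}
\newcommand{\nf}{\widetilde{\nabla}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline}
\newcommand{\pa}{\partial^{\alpha}}

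\begin{document}
\title{\textbf{A short proof of wellposedness for water waves with vorticity and Coriolis force}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent B. Melinand proved that the water waves equations with vorticity, Coriolis force, a non flat bottom and a variable surface pressure are wellposed, on a time interval which is uniform in the shallowness parameter and explicit in the other parameters. We give a short and self-contained proof of this theorem, with the same hypotheses and conclusions. The solution is constructed by replacing $\partial_t$ with $\partial_t-\kappa\Delta$, where $\Delta$ is the horizontal Laplacian, in the straightened Euler equations. One scalar elliptic estimate handles both the pressure and the div-curl problem.
\end{abstract}

\section{Introduction}

\subsection{Presentation of the problem}

The local theory of water waves in Sobolev spaces was developed by S. Wu \cite{Wu} and D. Lannes \cite{Lannes05} for irrotational flows, and by H. Lindblad \cite{Lindblad} and D. Coutand and S. Shkoller \cite{CS} for rotational ones. Shallow water models can only be justified with bounds that survive when the depth is small compared to the wavelength. Such bounds were obtained in \cite{AL,Iguchi} without vorticity (see \cite{FM} for recent work on the lifespan), and by A. Castro and D. Lannes \cite{CL} with vorticity over a flat bottom. B. Melinand \cite{Mel} added a topography, the Coriolis force and a surface pressure. More recently, T. Fradin \cite{Fradin} obtained uniform bounds directly on the Euler equations, with a variable density but without rotation or surface pressure.

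We give here a simpler proof of the main theorem of \cite{Mel}. It has two parts. Section \ref{s:dc} shows that the energy of \cite{Mel} is equivalent to a Sobolev norm of the surface and the velocity. Section \ref{s:wp} solves the Euler equations in this norm.

\medskip

We work in dimensionless variables. The fluid occupies the region $-1+\beta b(X)<z<\eps\zeta(t,X)$, with $X\in\RD$ and $d\in\{1,2\}$, and $P(t,X)$ is the surface pressure. The nonlinearity, bathymetry and shallowness parameters $\eps,\beta,\mu$ and the Rossby number $\mathrm{Ro}$ satisfy
\begin{equation}\label{param}
0<\mu\le\mu_{\max},\qquad 0<\eps\le1,\qquad 0<\beta\le1,\qquad \rho:=\frac{\eps}{\mathrm{Ro}}\le1 .
\end{equation}
All functions are pulled back to the strip $\cS=\RD\times(-1,0)$ by the map $(X,z)\mapsto(X,z+\sigma)$. We set
\[
\sigma=\eps(1+z)\zeta-\beta zb,\qquad h=1+\eps\zeta-\beta b,\qquad n=\begin{pmatrix}-\sqrt\mu\,\nabla\sigma\\1\end{pmatrix},\qquad c=\frac nh ,
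\]
and
\[
\dm=\frac1{\sqrt\mu}\,\partial_z,\qquad \D=\nabla+c\,\dm,\qquad \ds=\frac1h\,\partial_z=\sqrt\mu\,\D_3,\qquad \partial_t^\sigma=\partial_t-\partial_t\sigma\,\ds .
\]
Here $\nabla$ is the horizontal gradient, and vectors of $\R^2$ are identified with horizontal vectors of $\R^3$. When $d=1$, vectors keep three components and $\partial_2=0$. The operators $\partial_t^\sigma$ and $\D$ are the ordinary time derivative and gradient in the variables $(t,X,y)$, where $y=\sqrt\mu(z+\sigma)$. Hence they commute and obey the usual rules of vector calculus.

We write $\ul f$ and $f_b$ for the traces of $f$ at $z=0$ and $z=-1$. For a vector field $v=(v_h,v_3)$, we set $v_\parallel=\ul v_h+\eps\sqrt\mu\,\ul v_3\nabla\zeta$. The straightened Castro-Lannes system of \cite{Mel}, with unknowns $(\zeta,\psi,\omega)$, is
\begin{equation}\label{CL}
\left\{
\begin{aligned}
&\partial_t\zeta=\mu^{-1/2}\,\ul u\cdot\ul n,\\
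&\partial_t\psi+\zeta+\frac\eps2|u_\parallel|^2-\frac\eps2|\ul n|^2\,\ul u_3^2+\frac\nabla\Delta\cdot\Big[(\eps\,\ul\omega\cdot\ul n+\rho)\,\ul V^\perp\Big]=-P,\\
&(\partial_t^\sigma+\eps\,u\cdot\D)\,\omega=(\eps\omega+\rho e_3)\cdot\D u,
\end{aligned}
\right.
\end{equation}
where the velocity $u=(V,u_3)\in H^1(\cS)$ solves
\begin{equation}\label{divcurl}
\D\times u=\omega,\qquad \D\cdot u=0,\qquad u_\parallel=\nabla\psi+\frac{\nabla^\perp}{\Delta}(\ul\omega\cdot\ul n),\qquad u_b\cdot n_b=0 .
\end{equation}
In the notations of \cite{Mel}, $\mathrm U^\mu=\sqrt\mu\,u$, $\nabla^{\sigma,\mu}_{X,z}=\sqrt\mu\,\D$, $N^\mu=\ul n$ and $N_b^\mu=n_b$. The vertical velocity is $w=\sqrt\mu\,u_3$. The function $\frac\nabla\Delta\cdot f$ is the potential of the gradient part of $f$. Like $\psi$, it is defined modulo constants.

\subsection{Existence result}

The following statement is made precise in Theorem \ref{main}.

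\begin{thm}[\cite{Mel}]
Let $N\ge5$, and let $b$ and $P$ be regular enough. Consider initial data with finite energy $\cE$ and divergence free vorticity, whose depth and Rayleigh-Taylor coefficient have positive lower bounds. Then \eqref{CL} has a unique solution on $[0,T]$, where
\[
T=\frac{T_0}{\max\big(\eps,\beta,\frac{\eps}{\mathrm{Ro}},|\nabla P|_{L^\infty_tH^N_X}\big)} .
\]
Both $1/T_0$ and the energy of the solution are bounded independently of $\eps,\beta,\mu$ and $\mathrm{Ro}$.
\end{thm}

In \cite{CL,Mel}, the problem \eqref{divcurl} is solved with a vector potential and the equation on $\psi$ is quasilinearized. For the construction of the solution, \cite{Mel} refers to the iterative scheme of \cite{CL}, which involves a vertical regularization. The closest work to ours is \cite{Fradin}. It avoids the equation on $\psi$, but passes to a second, semi-Lagrangian, system of coordinates to construct the solution.

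Our proof is simpler for two reasons. First, we add the same horizontal viscosity to the equations on $\zeta$ and on $u$. This preserves the boundary conditions and the structure of the energy estimate, which is therefore proved only once, on the regularized system. There is one regularization parameter, the construction stays in the strip, and the data are never smoothed. Second, an explicit formula inverts the curl, so that the div-curl problem reduces to the scalar problem which also defines the pressure.

Several ingredients are borrowed. The good unknown is due to S. Alinhac \cite{Alinhac}. Its use for the velocity and the pressure comes from N. Masmoudi and F. Rousset \cite{MR}, and its combination with the vorticity equation to get bounds uniform in $\mu$ from \cite{CL,Mel,Fradin}. Parabolic regularizations were used for irrotational waves by T. Alazard, N. Burq and C. Zuily \cite{ABZ}, and artificial viscosities were combined with tangential smoothing in \cite{CS,LZ}. The Galerkin argument follows R. Temam \cite{Temam} and T. Kato and C. Y. Lai \cite{KL}. For uniqueness we adapt to graphs the distance functional of M. Ifrim, B. Pineau, D. Tataru and M. Taylor \cite{IPTT}. No result of these papers is used in the proof.

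\subsection{Notations}

\noindent - Norms on $\RD$ are written with single bars, and norms on $\cS$ with double bars. The bracket $\langle\cdot,\cdot\rangle$ is the duality extending the $L^2$ product, and $V^\perp=(-V_2,V_1)$.

\smallskip
\noindent - The operators $\Delta$, $|D|=(-\Delta)^{1/2}$, $\Lambda=(1-\Delta)^{1/2}$ and $\fP=|D|(1+\sqrt\mu|D|)^{-1/2}$ act on $X$ only. The multi-indices $\alpha,\gamma$ and the derivatives $\partial_i,\partial_j$ are horizontal. We write $[\pa,f,g]=\pa(fg)-f\pa g-g\pa f$.

\smallskip
\noindent - $\dot H^k(\RD)$ is the space of $f\in L^2_{\rm loc}$ such that $\nabla f\in H^{k-1}$.

\smallskip
\noindent - The integer $N\ge5$ is fixed. We set $\delta=\max(\eps,\beta,\rho)$, $\nf=(\nabla,\dm)$ and
\[
\|f\|_{X^k}=\|f\|_{H^k}+\|\dm f\|_{H^{k-1}},\qquad \cN=|\zeta|_{H^N}+\|u\|_{X^N}.
\]

\noindent - $M$ denotes a constant depending only on upper bounds for $\mu_{\max}$, $1/\inf h$, $|\zeta|_{H^N}$, $|b|_{L^\infty}$ and $|\nabla b|_{H^{N+1}}$. Products and commutators are estimated by Lemma \ref{l:prod} without further mention.

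\section{The div-curl problem}\label{s:dc}

In this section $\zeta\in H^N$, $b\in L^\infty\cap\dot H^{N+2}$ and $\inf h>0$.

\subsection{Notations and identities}

The energy of \cite{Mel} is
\[
\cE=\frac12|\zeta|_{H^N}^2+\frac12|\fP\psi|_{H^3}^2+\frac12\sum_{1\le|\alpha|\le N}|\fP\psi_{(\alpha)}|_2^2+\frac12\|\omega\|_{H^{N-1}}^2+\frac12\big|\fP^{-1}(\omega_b\cdot n_b)\big|_2^2 ,
\]
where $\psi_{(\alpha)}=\pa\psi-\eps\,\ul w\,\pa\zeta$. The definition of $\D$ gives
\begin{equation}\label{ident}
\begin{gathered}
h\,\D\cdot v=\nabla\cdot(hv_h)+\dm(v\cdot n),\qquad (\D\phi)_\parallel=\nabla\ul\phi,\\
n\cdot(\D\times v)=\nabla^\perp\cdot(v_h+\sqrt\mu\,v_3\nabla\sigma).
\end{gathered}
\end{equation}
Moreover, for $v\in H^1(\cS)$,
\begin{equation}\label{potential}
\D\times v=0\ \text{ and }\ v_\parallel=0\quad\Longrightarrow\quad v=\D\phi\ \text{ with }\ \phi=-\sqrt\mu\,h\int_z^0v_3 .
\end{equation}
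Indeed, $v-\D\phi$ is horizontal and curl free, hence independent of $z$, and it vanishes at $z=0$.

\subsection{A scalar elliptic problem}

Vertical derivatives are recovered algebraically from the divergence and the curl.

\begin{lemma}\label{l:alg}
For $1\le k\le N$, whenever the right-hand side is finite,
\[
\|v\|_{X^k}\le M\big(\|\Lambda^kv\|_2+\|\D\cdot v\|_{H^{k-1}}+\|\D\times v\|_{H^{k-1}}\big).
\]
\end{lemma}

\begin{proof}
Since $\D=\nabla+c\,\dm$, the formula for the double cross product gives
\begin{equation}\label{alg}
|c|^2\,\dm v=(\D\cdot v-\nabla\cdot v)\,c-c\times(\D\times v-\nabla\times v).
\end{equation}
The function $c/|c|^2$ and its $z$-derivatives are multipliers of $H^s(\RD)$ for $s=0,\dots,N-1$, uniformly in $z$. For $0\le l\le k-1$, the norm $\|\Lambda^{k-1-l}\partial_z^l\dm v\|_2$ is thus controlled by the divergence, the curl and the norms $\|\Lambda^{k-l'}\partial_z^{l'}v\|_2$ with $l'\le l$. We conclude by induction on $l$.
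\end{proof}

Given $F$, $f$ and $g$, we look for $\phi\in H^1(\cS)$ such that
\begin{equation}\label{ell}
v=F+\D\phi,\qquad\ul\phi=0,\qquad\D\cdot v=f,\qquad v_b\cdot n_b=\sqrt\mu\,g .
\end{equation}
In accordance with Lemma \ref{l:green}, the last two equations mean that
\begin{equation}\label{weak}
\int_\cS h\,v\cdot\D\varphi=-\int_\cS hf\varphi-\int_{\RD}g\,\varphi_b\qquad\text{for all }\varphi\in H^1(\cS)\text{ with }\ul\varphi=0 .
\end{equation}

\begin{prop}\label{p:ell}
If $F,f,g$ are square integrable, \eqref{ell} has a unique solution. For $1\le k\le N-1$, it satisfies
\[
\|v\|_{X^k}\le M\big(\|\Lambda^kF\|_2+\|\D\times F\|_{H^{k-1}}+\|f\|_{H^{k-1}}+|g|_{H^{k-1/2}}\big).
\]
\end{prop}

\begin{proof}
We use the classical variational argument (see \cite[Chapter 2]{LannesBook}). We have $\D=B\nf$, where the matrix $B$ has columns $e_1,e_2,c$. Both $B$ and $B^{-1}$ are bounded by $M$, so $Q=hB^TB$ is uniformly positive. If $\ul\varphi=0$, then $\|\varphi\|_{H^1}+|\varphi_b|_{H^{1/2}}\le M\|\nf\varphi\|_2$. The Lax-Milgram theorem gives a unique $\phi$. For $|\alpha|\le k$, the choice $\varphi=\partial^{2\alpha}\phi$, justified by difference quotients, yields
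\[
\|\nf\pa\phi\|_2\le M\big(\|\Lambda^kF\|_2+\|\Lambda^{k-1}f\|_2+|g|_{H^{k-1/2}}+\|[\pa,Q]\nf\phi\|_2\big).
\]
The commutator vanishes if $\alpha=0$, and is otherwise bounded by $M\|\Lambda^{|\alpha|-1}\nf\phi\|_2$. By induction we control $\|\Lambda^kv\|_2$. Since $\D\times v=\D\times F$, Lemma \ref{l:alg} ends the proof.
\end{proof}

Time derivatives will be controlled through the following consequence.

\begin{cor}\label{c:lip}
Let $v$ and $v'$ solve \eqref{ell} with data $(\zeta,F,f,g)$ and $(\zeta',F',f',g')$, where $F$ is horizontal. Then, with $M$ depending on both surfaces,
\begin{align*}
\|v'-v\|_{H^2}\le M\big(&\|\Lambda^2(F'-F)\|_2+\|\D'\times F'-\D\times F\|_{H^1}\\
&+\|f'-f\|_{H^1}+|g'-g|_{H^{3/2}}+|\zeta'-\zeta|_{H^3}\|v\|_{X^2}\big).
\end{align*}
\end{cor}

\begin{proof}
Since $\dm\phi=hv_3$, we have $v'-v=F'-F+hv_3(c'-c)+\D'(\phi'-\phi)$. Furthermore $\D'\cdot(v'-v)=f'-f-(c'-c)\cdot\dm v$, and similarly for the curl. We apply Proposition \ref{p:ell} with $k=2$, using $\|c'-c\|_{H^2}\le M|\zeta'-\zeta|_{H^3}$.
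\end{proof}

\subsection{Existence, uniqueness and equivalence of the norms}

We first relate $\psi_{(\alpha)}$ to a tangential component of a derivative of $u$.

\begin{lemma}\label{l:theta}
Let $u\in H^{N-1}(\cS)$ solve \eqref{divcurl} with $\omega\in H^{N-1}(\cS)$. Let $\pa=\partial_i\partial_j\partial^\gamma$ with $|\gamma|=N-2$, and set $\tau=e_j+\sqrt\mu\,\partial_j\sigma\,e_3$ and $\theta=\tau\cdot\partial^\gamma u$. Then
\[
\big|\fP\big(\partial_i\ul\theta-\psi_{(\alpha)}\big)\big|_2\le M\big(\|u\|_{H^{N-1}}+\|\omega\|_{H^{N-1}}\big).
\]
\end{lemma}

\begin{proof}
We apply $\partial_i\partial^\gamma$ to the $j$-th component of the third equation of \eqref{divcurl} and find
\[
\partial_i\ul\theta-\psi_{(\alpha)}=\partial_i\partial^\gamma\frac{(\nabla^\perp)_j}{\Delta}(\ul\omega\cdot\ul n)-\sqrt\mu\,\ul r,\qquad r=\partial_i\big([\partial^\gamma,\partial_j\sigma]u_3\big)-u_3\,\pa\sigma .
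\]
Each term of $r$ has $l$ derivatives on $\sigma$ and $N-l$ on $u_3$, with $2\le l\le N-1$. It belongs to $H^{N-l}\cdot H^{l-1}\subset H^1$, so $\|\nf(\sqrt\mu\,r)\|_2\le M\|u\|_{H^{N-1}}$. Next, $\dm(\omega\cdot n)=-\nabla\cdot(h\omega_h)$ by \eqref{ident}, so $\|\nf\Lambda^{N-2}(\omega\cdot n)\|_2\le M\|\omega\|_{H^{N-1}}$. The result follows from Lemma \ref{l:trace}.
\end{proof}

\begin{thm}\label{t:dc}
(i) If $\cE(\zeta,\psi,\omega)<\infty$ and $\D\cdot\omega=0$, then \eqref{divcurl} has a unique solution $u\in H^1(\cS)$, and $\|u\|_{X^N}\le M\sqrt{\cE}$.

\noindent(ii) Conversely, let $u\in H^N(\cS)$ satisfy $\D\cdot u=0$ and $u_b\cdot n_b=0$. Then $u$ solves \eqref{divcurl} with $\omega=\D\times u$ and $\psi=\frac\nabla\Delta\cdot u_\parallel$, and $\sqrt{\cE}\le M\cN$.
\end{thm}

\begin{proof}
In the proof of (i), ``controlled'' means bounded by $M\sqrt{\cE}$.

\smallskip
\emph{Step 1: construction of $u$.} This step does not use the $\psi_{(\alpha)}$, whose definition involves $u$. By \eqref{ident},
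\begin{equation}\label{flux}
\omega\cdot n=\ul\omega\cdot\ul n+\sqrt\mu\,\nabla\cdot\Big(h\int_z^0\omega_h\Big).
\end{equation}
Taking $z=-1$, we see that $|D|^{-1}(\ul\omega\cdot\ul n)$ is controlled in $L^2$. It is then controlled in $H^{N-1}$ by the trace theorem. Consider the horizontal field
\begin{equation}\label{defF}
F=\nabla\psi+\frac{\nabla^\perp}{\Delta}(\ul\omega\cdot\ul n)+\sqrt\mu\,h\int_z^0\omega_h^\perp .
\end{equation}
We have $(\D\times F)_h=(\D_3F)^\perp=\omega_h$, and $n\cdot(\D\times F)=\nabla^\perp\cdot F=\omega\cdot n$ by \eqref{flux}. Hence $\D\times F=\omega$. Also $F_\parallel$ is the value prescribed for $u_\parallel$. By \eqref{potential}, the problem \eqref{divcurl} is therefore the problem \eqref{ell} with $f=g=0$. Since $|\nabla\psi|_{H^2}\le M|\fP\psi|_{H^3}$, Proposition \ref{p:ell} gives a unique solution, controlled in $H^2(\cS)\subset L^\infty$.

\smallskip
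\emph{Step 2: order $N-1$.} Let $|\alpha|=N$. Separating the frequencies $|\xi|\le1$ and $|\xi|>1$, we get
\[
|\pa\psi|_2\le|\nabla\psi|_2+M|\fP\psi_{(\alpha)}|_2+|\ul w|_{L^\infty}|\pa\zeta|_2 .
\]
Thus $F$ is controlled in $H^{N-1}$, and $u$ is controlled in $X^{N-1}$ by Proposition \ref{p:ell}.

\smallskip
\emph{Step 3: order $N$.} With the notations of Lemma \ref{l:theta}, let $v=\partial_j\partial^\gamma u$. Since $\partial_j=\tau\cdot\D$,
\[
v=\D\theta+F_1,\qquad F_1=(\D\times\partial^\gamma u)\times\tau-\partial^\gamma u_3\,\sqrt\mu\,\D\partial_j\sigma .
\]
The field $F_1$ is controlled in $H^1$, because $\D\times\partial^\gamma u=\partial^\gamma\omega-[\partial^\gamma,c]\times\dm u$. Step 2 and Lemma \ref{l:trace} control $|\fP\ul\theta|_2$, and Lemma \ref{l:theta} controls $|\fP\nabla\ul\theta|_2$. By Lemma \ref{l:trace} again, $\|\Lambda\D\theta^\dagger\|_2$ is controlled, where $\theta^\dagger=e^{z\sqrt\mu|D|}\ul\theta$. Now $v$ solves \eqref{ell} with $\phi=\theta-\theta^\dagger$ and the data
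\[
F_1+\D\theta^\dagger,\qquad f=-[\partial_j\partial^\gamma,c]\cdot\dm u,\qquad g=\beta\,[\partial_j\partial^\gamma,\nabla b]\cdot V_b .
\]
By Step 2, $f$ is controlled in $L^2$ and $g$ in $H^{1/2}$. Proposition \ref{p:ell} with $k=1$ shows that $v$ belongs to $H^1$ and is controlled there. So $\|\Lambda^Nu\|_2$ is controlled, and Lemma \ref{l:alg} gives (i).

\smallskip
\emph{Step 4: proof of (ii).} By \eqref{ident}, $\ul\omega\cdot\ul n=\nabla^\perp\cdot u_\parallel$, so \eqref{divcurl} holds. The same identity at $z=-1$ gives $|\fP^{-1}(\omega_b\cdot n_b)|_2\le M\|u\|_{H^1}$. Since $\fP\le|D|$ and $|\nabla\psi|_{H^{N-1}}\le|u_\parallel|_{H^{N-1}}\le M\cN$, the norms $|\fP\psi|_{H^3}$ and $|\fP\psi_{(\alpha)}|_2$, $|\alpha|\le N-1$, are bounded by $M\cN$. For $|\alpha|=N$ we use Lemma \ref{l:theta} and $|\fP\partial_i\ul\theta|_2\le C\|\nf\partial_i\theta\|_2\le M\cN$.
\end{proof}

\section{Well-posedness of the water waves equations}\label{s:wp}

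From now on $b\in L^\infty\cap\dot H^{N+2}(\RD)$ and $P\in W^{1,\infty}(\R^+;\dot H^{N+1}(\RD))$. The letter $K$ denotes a constant like $M$ which may also depend on upper bounds for $|\nabla P|_{W^{1,\infty}_tH^N_X}$ and for $\cN$ on the time interval considered.

\subsection{Framework}

As in \cite{Mel}, solutions of \eqref{CL} are sought in
\[
E^N_T=\big\{(\zeta,\psi,\omega)\in\mathcal C\big([0,T];H^2(\RD)\times\dot H^2(\RD)\times H^2(\cS)\big),\ \cE\in L^\infty(0,T)\big\}.
\]
They satisfy $\inf h>0$ and $\D\cdot\omega=0$, as \eqref{divcurl} requires. We set $\Phi=\mu^{-1/2}u\cdot n$ and $H=H^N(\RD)\times H^N(\cS)^3$. The Euler equations read
\begin{equation}\label{Euler}
\left\{
\begin{aligned}
&\partial_t\zeta=\ul\Phi,\qquad(\partial_t^\sigma+\eps\,u\cdot\D)u+\rho\,e_3\times u+\D p+\nabla P=0,\\
&\D\cdot u=0,\qquad\Phi_b=0,\qquad\ul p=\zeta .
\end{aligned}
\right.
\end{equation}
We call a solution \emph{regular} if $(\zeta,u)$ is bounded in $H$ and Lipschitz in time with values in $H^3\times H^2$, $p$ is bounded in $H^1$, and $\inf h>0$.

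\begin{prop}\label{p:equiv}
Under the correspondence of Theorem \ref{t:dc}, the solutions of \eqref{CL} in $E^N_T$ are exactly the regular solutions of \eqref{Euler} on $[0,T]$.
\end{prop}

\begin{proof}
Both systems contain the equation $\partial_t\zeta=\ul\Phi$. It implies that $\partial_t^\sigma+\eps u\cdot\D$ reduces to $D_t=\partial_t+\eps\ul V\cdot\nabla$ at $z=0$, and that $D_t\ul n=-\eps\sum_{l=1}^3\ul n_l\nabla\ul u_l$.

We first compare the regularities. A regular solution yields an element of $E^N_T$, by Theorem \ref{t:dc} and interpolation. Conversely, for a solution of \eqref{CL}, $(\zeta,u)$ is bounded in $H$, and the equations bound $\partial_t\zeta$, $\partial_t\nabla\psi$ and $\partial_t\omega$ in $H^{N-2}$. Since $n\cdot\D_3u=-\nabla\cdot V$, the trace of the vorticity equation and the formula for $D_t\ul n$ give
\[
\partial_t(\ul\omega\cdot\ul n)+\nabla\cdot\big((\eps\,\ul\omega\cdot\ul n+\rho)\ul V\big)=0 .
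\]
Hence the field \eqref{defF} is Lipschitz in time with values in $H^2$. So is $u$, by Corollary \ref{c:lip}.

In both cases, let $G=-(\partial_t^\sigma+\eps u\cdot\D)u-\rho e_3\times u$. Its curl is given by
\[
-\D\times G=(\partial_t^\sigma+\eps\,u\cdot\D)\,\omega-(\eps\omega+\rho e_3)\cdot\D u .
\]
Applying $D_t$ to $u_\parallel=\ul V-\ul u_3\ul n_h$, we also find
\begin{align*}
-G_\parallel&=D_tu_\parallel+\eps\sum_{j=1}^2(u_\parallel)_j\nabla\ul V_j-\frac\eps2\nabla|\ul u|^2+\rho\ul V^\perp\\
&=\partial_tu_\parallel+\frac\eps2\nabla\big(|u_\parallel|^2-|\ul n|^2\ul u_3^2\big)+(\eps\,\ul\omega\cdot\ul n+\rho)\ul V^\perp .
\end{align*}
The third equation of \eqref{CL} thus says that $\D\times G=0$. In that case $G_\parallel$ is a gradient by \eqref{ident}, and the second equation says that $G_\parallel=\nabla(\zeta+P)$. By \eqref{potential}, these two conditions together mean that $G=\D p+\nabla P$ with $\ul p=\zeta$.
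\end{proof}

\subsection{The regularized system}

Let $0\le\kappa\le\delta$. For any $U=(\zeta,u)\in H$ with $\inf h>0$, we define
\[
W=\frac1h\big(\Phi-(1+z)\ul\Phi+z\Phi_b\big),\qquad \cL=\partial_t-\kappa\Delta+\eps V\cdot\nabla+\eps W\partial_z .
\]
The function $W$ vanishes at $z=0$ and $z=-1$, so $\cL$ also acts on traces. We have $hW=\int_{-1}^z\partial_z\Phi-(1+z)\int_{-1}^0\partial_z\Phi$ and $\partial_z\Phi=n\cdot\dm u-V\cdot\nabla h$. Therefore
\begin{equation}\label{Wbound}
\|W\|_{H^{N-1}}+\|\partial_zW\|_{H^{N-1}}+|\ul\Phi-\Phi_b|_{H^{N-1}}\le K .
\end{equation}
The regularized system is
\begin{equation}\label{reg}
(\partial_t-\kappa\Delta)\zeta=\ul\Phi,\qquad\cL u+\rho\,e_3\times u+G=0,\qquad G=\D p+\nabla P,\qquad\ul p=\zeta,
\end{equation}
where the pressure is to be chosen so as to propagate the constraints
\begin{equation}\label{constr}
\Phi_b=0,\qquad\D\cdot u=0 .
\end{equation}

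To make this choice, we commute $\cL$ with $\D$. If the first equation of \eqref{reg} holds and $\Phi_b=0$, then
\begin{equation}\label{Lsigma}
\cL=\partial_t^\sigma+\eps\,u\cdot\D-\kappa\big(\Delta-(\Delta\sigma+\beta z\Delta b)\,\ds\big).
\end{equation}
From $[\partial_j,\D]=-(\D\partial_j\sigma)\ds$ we get $[\Delta,\D]=-(\D\Delta\sigma)\ds-2\sum_j(\D\partial_j\sigma)\partial_j\ds$. Hence
\begin{equation}\label{comm}
\begin{aligned}
[\cL,\D]&=-\eps\sum_{l=1}^3(\D u_l)\,\D_l+\kappa\cR,\\
\cR&=2\sum_j\big(\sqrt\mu\,\D\partial_j\sigma\big)\,\partial_j\D_3-\beta\big(\sqrt\mu\,\D(z\Delta b)\big)\,\D_3 .
\end{aligned}
\end{equation}
The third derivatives of $\zeta$ have cancelled, because both equations have the same viscosity. The second equation of \eqref{reg} now gives
\begin{equation}\label{propag}
\cL\Phi_b=g-\mu^{-1/2}G_b\cdot n_b\qquad\text{and, if }\Phi_b=0,\qquad\cL(\D\cdot u)=f-\D\cdot G,
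\end{equation}
where, with $\omega=\D\times u$,
\begin{align*}
f&=\rho\,\omega_3-\eps\operatorname{tr}\big((\D u)^2\big)+\kappa\,\cR\cdot u,\\
g&=\beta\big(\rho V^\perp\cdot\nabla b-\eps V\cdot(\nabla^2b)V+\kappa[\Delta,\nabla b]\cdot V\big)_b .
\end{align*}

We therefore \emph{define} $G$, for every $U\in H$ with $\inf h>0$, as the solution of \eqref{ell} with these $f$ and $g$ and with $F=\nabla(\zeta+P)$. We set $p=\zeta+\phi$ and
\begin{equation}\label{RT}
\fa=1-\eps\,\ul{\ds p}=1-\eps\sqrt\mu\,\ul G_3 .
\end{equation}
Since $\|f\|_{H^{N-2}}+|g|_{H^{N-3/2}}\le K$, Proposition \ref{p:ell} gives
\begin{equation}\label{pbound}
\|G\|_{X^{N-1}}+\|p\|_{H^N}\le K,\qquad|\fa-1|_{W^{1,\infty}}\le\eps K .
\end{equation}

\begin{remark}\label{r:RT}
Let $\kappa=0$. By \eqref{Lsigma} and \eqref{propag}, the system \eqref{Euler} is equivalent to \eqref{reg}-\eqref{constr} with this pressure. The vertical momentum equation shows that \eqref{RT} is the Rayleigh-Taylor coefficient $1+\eps(\partial_t+\eps\ul V\cdot\nabla)\ul w$ of \cite{Mel}, with the time derivative eliminated by means of the equations. This is how $\fa$ is defined at $t=0$.
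\end{remark}

For $\kappa>0$, a \emph{solution} of \eqref{reg} on $[0,T]$ is required to be weakly continuous with values in $H$, and to satisfy $\nabla U\in L^2(0,T;H)$ and $\inf h>0$.

\begin{prop}\label{p:local}
Let $0<\kappa\le\delta$, and let $U_0\in H$ satisfy \eqref{constr} and have a depth $h_0$ with $\inf h_0>0$. Then \eqref{reg}-\eqref{constr} has a solution with initial value $U_0$ on some time interval.
\end{prop}

\begin{proof}
In this proof the constants $C$ may depend on $U_0$ and on all the parameters. We write \eqref{reg} as $\partial_tU=\kappa\Delta U+\cA$, where
\[
\cA=(\cA_1,\cA_2)=\big(\ul\Phi,\ -\eps V\cdot\nabla u-\eps W\partial_zu-\rho\,e_3\times u-G\big).
\]
Choose $r>0$ such that $h\ge\frac12\inf h_0$ on the ball $\|U-U_0\|_H\le3r$.

\smallskip
\emph{Step 1: properties of $\cA$.} On this ball, $\cA$ is bounded in $H^{N-1}\times H^{N-1}$ by \eqref{Wbound} and \eqref{pbound}. It is also sequentially continuous in $(t,\kappa,U)$ for the weak topologies. Indeed, weak convergence in $H$ implies local convergence in $H^{N-1}$, which allows us to pass to the limit in the products and in the uniquely solvable problem \eqref{weak}.

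We claim that, for $U\in H^\infty$ in the ball,
\begin{equation}\label{dzN}
\big\|\Lambda^{-1}\big(\partial_z^N\cA_2+\eps W\partial_z^{N+1}u\big)\big\|_2\le C .
\end{equation}
The terms $\Lambda^{-1}(V\cdot\nabla\partial_z^Nu)$, $[\partial_z^N,V]\cdot\nabla u$ and $[\partial_z^N,W]\partial_zu$ are bounded in $L^2$, by \eqref{Wbound}. It remains to consider $G$. By \eqref{alg} and the formula for $f$, $\partial_zG$ is the sum of a function bounded in $H^{N-1}$ and of terms $q\,\partial_j\chi$. Here $\chi$ is a component of $G$ or of $\D_3u$, hence bounded in $H^{N-1}$, and $q$ is bounded in $W^{1,\infty}$ together with its $z$-derivatives. So $\Lambda^{-1}\partial_z^NG$ is bounded in $L^2$, which proves \eqref{dzN}.

Every derivative of order $N$ other than $\partial_z^N$ contains a horizontal one, which can be integrated by parts. Reading $(\cA,Y)_H$ as $(\Lambda^{-1}\cA,\Lambda Y)_H$, we obtain for all $Y=(Y_1,Y_2)\in H^\infty$
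\begin{equation}\label{Aest}
(\cA,Y)_H\le C\|\Lambda Y\|_H-\eps\int_\cS W\,\partial_z^{N+1}u\cdot\partial_z^NY_2 .
\end{equation}

\emph{Step 2: Galerkin approximation.} Let $(\varphi_l)$ be a sequence of test functions which is dense in $L^2(\RD)\times L^2(\cS)^3$. Define $Y^l\in H$ by $(\cdot,Y^l)_H=(\cdot,\varphi_l)_{L^2}$. The $Y^l$ span a dense subspace of $H$. All their horizontal derivatives lie in $H$, by translation invariance. The differential equation satisfied by $Y_2^l$ expresses $\partial_z^{2N}Y^l_2$ through derivatives of lower order in $z$, so $Y^l\in H^\infty$.

Let $H_m$ be the span of $Y^1,\dots,Y^m$. Peano's theorem gives $U_m(t)\in H_m$ such that
\[
(\partial_tU_m,Y)_H=\big(\kappa\Delta U_m+\cA(U_m),Y\big)_H\qquad\text{for all }Y\in H_m,
\]
where $U_m(0)$ is the orthogonal projection of $U_0$. Fix $m_0$ and $U_*\in H_{m_0}$ with $\|U_*-U_0\|_H\le r$. For $m\ge m_0$ we take $Y=U_m-U_*$. The integral in \eqref{Aest} then equals
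\[
\int_\cS W\,\partial_z^{N+1}u_*\cdot\partial_z^NY_2-\frac12\int_\cS\partial_zW\,|\partial_z^NY_2|^2,
\]
which is bounded. As long as $\|U_m-U_*\|_H\le2r$, Young's inequality gives
\[
\frac d{dt}\|U_m-U_*\|_H^2+\kappa\|\nabla U_m\|_H^2\le C .
\]
Since $\|U_m(0)-U_*\|_H\le r$, this holds on an interval independent of $m$. For each $l$, the functions $(U_m,\varphi_l)_{L^2}$, $m\ge l$, are uniformly Lipschitz in time. A subsequence of $U_m(t)$ thus converges weakly in $H$ for every $t$. By Step 1, the limit solves \eqref{reg}.

Finally, \eqref{propag} reads $\cL\Phi_b=0$, so $\Phi_b=0$ by Lemma \ref{l:energy} and Gronwall's lemma. Then $\cL(\D\cdot u)=0$, and $\D\cdot u=0$ in the same way.
\end{proof}

The time derivatives are bounded uniformly in all the parameters.

\begin{prop}\label{p:dt}
A solution of \eqref{reg}-\eqref{constr}, or a regular solution of \eqref{Euler}, satisfies
\[
|\partial_t\zeta|_{H^{N-2}}+\|\partial_tu\|_{X^{N-2}}+\|\partial_tG\|_{H^2}\le K,\qquad|\partial_t\fa|_{L^\infty}\le\eps K .
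\]
\end{prop}

\begin{proof}
The bounds on $\partial_t\zeta$ and $\partial_tu$ follow from \eqref{reg}, \eqref{Wbound} and \eqref{pbound}. The function $f$ is a polynomial in $\D u$, $\nabla\D_3u$, $\sqrt\mu\,\D\nabla\sigma$ and $\sqrt\mu\,\D(z\Delta b)$. Since $N\ge5$, these quantities are bounded by $K$ in $H^2$, and their time derivatives in $H^1$. Likewise, $\partial_tg$ is the trace of a function bounded in $H^2$, and $|\partial_t\nabla(\zeta+P)|_{H^2}\le K$. Corollary \ref{c:lip} bounds $\partial_tG$ in $H^2\subset L^\infty$, and \eqref{RT} gives the last estimate.
\end{proof}

\subsection{A priori estimate for the vorticity}

In this subsection and the next, $U$ solves \eqref{reg}-\eqref{constr} with $0<\kappa\le\delta$. We set
\[
Z=|\nabla\zeta|_{H^N}+\|\nabla u\|_{X^N},
\]
which is square integrable in time. We write $O(\lambda)$ for a function whose $L^2$ norm is at most $K\lambda$.

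\begin{prop}\label{p:vort}
We have $\displaystyle\frac12\frac d{dt}\|\omega\|_{H^{N-1}}^2+\kappa\|\nabla\omega\|_{H^{N-1}}^2\le K(\delta+\kappa Z)$.
\end{prop}

\begin{proof}
Taking the curl of \eqref{reg} and using \eqref{comm}, we get
\[
\cL\omega=(\eps\omega+\rho e_3)\cdot\D u+\kappa\,\cR\times u,\qquad\|\cR\times u\|_{H^{N-1}}\le K(1+Z).
\]
Let $\partial^\nu$ be a derivative in $(X,z)$ of order at most $N-1$. By \eqref{Wbound}, $[\partial^\nu,\cL]\omega=O(\eps)$. Hence $\cL\partial^\nu\omega=O(\delta+\kappa Z)$, and Lemma \ref{l:energy} applies.
\end{proof}

\subsection{Quasilinearization and a priori estimates}

For $\alpha\ne0$, Alinhac's good unknown is $q_{(\alpha)}=\pa q-\pa\sigma\,\ds q$, and we set $\fa_\alpha=\fa$. For $\alpha=0$, we set $q_{(0)}=q$ and $\fa_0=1$.

\begin{prop}\label{p:quasi}
For $|\alpha|\le N$, we have
\begin{align}
&\cL u_{(\alpha)}+\D p_{(\alpha)}=-\pa\nabla P+O(\delta+\kappa Z),&&\D\cdot u_{(\alpha)}=O(\delta),\label{q1}\\
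&\cL\pa\zeta=\mu^{-1/2}\,\ul{u_{(\alpha)}}\cdot\ul n+O(\eps),&&\ul{p_{(\alpha)}}=\fa_\alpha\,\pa\zeta,\label{q2}\\
&\big|\mu^{-1/2}(u_{(\alpha)})_b\cdot n_b\big|_{H^{1/2}}\le\beta K,&&\|\Lambda^{-1}p_{(\alpha)}\|_{H^1}\le K.\label{q3}
\end{align}
\end{prop}

\begin{proof}
The case $\alpha=0$ is immediate, so let $\alpha\ne0$. We have $\pa\sigma=O(\delta)$, $\pa h=O(\delta)$, $\|\nabla c\|_{H^{N-2}}\le\delta K$ and $\pa c=-\sqrt\mu\,h^{-1}\nabla\pa\sigma+O(\delta)$. If $\|\D q\|_{H^{N-1}}\le K$, the Leibniz rule then gives
\begin{equation}\label{alinhac}
\pa\D q=\D\pa q-\nabla\pa\sigma\,\ds q+O(\delta)=\D q_{(\alpha)}+O(\delta).
\end{equation}
This applies to $p$ and to $u$. In particular $\D\cdot u_{(\alpha)}=O(\delta)$.

By \eqref{Wbound}, $\pa\cL u=\cL\pa u+\eps\,\pa W\,\partial_zu+O(\eps)$. Since $\|\cL\ds u\|_{L^\infty}\le K$ by Proposition \ref{p:dt}, we also have $\cL(\pa\sigma\,\ds u)=(\cL\pa\sigma)\,\ds u+O(\delta+\kappa Z)$. Therefore
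\[
\pa\cL u=\cL u_{(\alpha)}+\big(\cL\pa\sigma+\eps h\,\pa W\big)\,\ds u+O(\delta+\kappa Z).
\]
Now \eqref{Lsigma} gives $\cL(z+\sigma)=\eps\mu^{-1/2}u_3+\kappa\beta z\Delta b$. Applying $\pa$, we find
\[
\cL\pa\sigma+\eps h\,\pa W=\eps\mu^{-1/2}\pa u_3+O(\delta).
\]
The product of this quantity with $\ds u=\sqrt\mu\,\D_3u$ is $O(\delta)$. So is the Coriolis term $\rho\,e_3\times\pa u$. With \eqref{alinhac}, this proves \eqref{q1}.

At the surface, we apply $\pa$ to $\cL\zeta=\mu^{-1/2}\ul u_3$ and get
\[
\cL\pa\zeta=\mu^{-1/2}\,\ul{u_{(\alpha)}}\cdot\ul n+\eps\,\pa\zeta\;\ul{\D_3u}\cdot\ul n-\eps[\pa,\ul V,\nabla\zeta].
\]
Together with \eqref{RT}, this gives \eqref{q2}. At the bottom, we apply $\pa$ to $\Phi_b=0$ and get
\[
\mu^{-1/2}(u_{(\alpha)})_b\cdot n_b=\beta\big([\pa,\nabla b]\cdot V-\pa b\;\D_3u\cdot n\big)_b .
\]
The function in parentheses is bounded in $H^1(\cS)$, since $\nabla b\in H^{N+1}$. Finally, by \eqref{pbound}, $\Lambda^{-1}\pa p$ is bounded in $H^1$, while $\pa\sigma\,\ds p$ and its $z$-derivative are bounded in $L^2$. This proves \eqref{q3}.
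\end{proof}

The energy associated with these equations is
\[
\cF=\sum_{|\alpha|\le N}\Big(\int_\cS h\,|u_{(\alpha)}|^2+\int_{\RD}\fa_\alpha|\pa\zeta|^2\Big)+\|\omega\|_{H^{N-1}}^2 .
\]

\begin{thm}\label{t:energy}
Assume that $\fa\ge\fa_{\min}/2>0$, and let $K$ depend also on $1/\fa_{\min}$. Then $\cF$ is absolutely continuous and
\[
\frac{d\cF}{dt}+\frac\kappa K\,Z^2\le K\big(\delta+|\nabla P|_{H^N}\big).
\]
\end{thm}

\begin{proof}
For almost every $t$ we have $Z<\infty$, so that $u_{(\alpha)}\in H^1(\cS)$. Lemma \ref{l:green} and Proposition \ref{p:quasi} give
\[
\big|\langle\D p_{(\alpha)},h\,u_{(\alpha)}\rangle-\langle\cL\pa\zeta,\fa_\alpha\pa\zeta\rangle\big|\le\delta K,
\]
the bottom term being estimated in the duality between $H^{-1/2}$ and $H^{1/2}$. By \eqref{q1},
\[
\langle\cL u_{(\alpha)},h\,u_{(\alpha)}\rangle+\langle\cL\pa\zeta,\fa_\alpha\pa\zeta\rangle\le K\big(\delta+|\nabla P|_{H^N}+\kappa Z\big).
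\]
The first derivatives of the weights $h$ and $\fa_\alpha$ are bounded by $\delta K$. We apply Lemma \ref{l:energy}, sum over $\alpha$ and add Proposition \ref{p:vort}. This yields
\[
\frac{d\cF}{dt}+\frac\kappa K\,\mathcal D^2\le K\big(\delta+|\nabla P|_{H^N}+\kappa Z\big),
\]
where $\mathcal D^2=\sum_{|\alpha|\le N}\big(\|\nabla u_{(\alpha)}\|_2^2+|\nabla\pa\zeta|_2^2\big)+\|\nabla\omega\|_{H^{N-1}}^2$.

The norms $|\nabla\zeta|_{H^N}$, $\|\Lambda^N\nabla u\|_2$ and $\|\nabla c\|_{H^{N-1}}$ are bounded by $K(1+\mathcal D)$. Moreover $\D\cdot\partial_ju=-\partial_jc\cdot\dm u$ and $\D\times\partial_ju=\partial_j\omega-\partial_jc\times\dm u$. Lemma \ref{l:alg} applied to $\partial_ju$ thus gives $Z\le K(1+\mathcal D)$. We conclude with Young's inequality and $\kappa\le\delta$.
\end{proof}

\subsection{Existence result}

We can now prove the theorem of \cite{Mel} (Theorem 3.6 of the 2015 preprint).

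\begin{thm}\label{main}
Let $N\ge5$, $b\in L^\infty\cap\dot H^{N+2}(\RD)$ and $P\in W^{1,\infty}(\R^+;\dot H^{N+1}(\RD))$, and assume \eqref{param}. Let $(\zeta_0,\psi_0,\omega_0)\in E_0^N$ satisfy $\D\cdot\omega_0=0$ and, for some positive $h_{\min}$, $\fa_{\min}$ and $A$,
\[
h_{|t=0}\ge h_{\min},\qquad\fa_{|t=0}\ge\fa_{\min},\qquad\cE(\zeta_0,\psi_0,\omega_0)+|\nabla P|_{L^\infty_tH^N_X}\le A .
\]
Then \eqref{CL} has a unique solution in $E^N_T$ with these initial data, where
\[
T=\min\Big(\frac{T_0}{\max(\eps,\beta,\frac\eps{\mathrm{Ro}})},\frac{T_0}{|\nabla P|_{L^\infty_tH^N_X}}\Big).
\]
The quantities $1/T_0$ and $\sup_{[0,T]}\cE$ are bounded by a constant of the form
\begin{equation}\label{const}
C\Big(A,\mu_{\max},\frac1{h_{\min}},\frac1{\fa_{\min}},|b|_{L^\infty},|\nabla b|_{H^{N+1}},|\nabla P|_{W^{1,\infty}_tH^N_X}\Big).
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: uniform bounds.} Below, $C_0,C_1,C_2$ are of the form \eqref{const}. Let $u_0$ be given by Theorem \ref{t:dc}. For a fixed state, $G$ is affine in $\kappa$. Hence, for $\kappa$ small enough, we have $\fa\ge\frac34\fa_{\min}$, $\cF\le C_0$ and $\|\ds u\|_{L^\infty}\le C_0$ at $t=0$. By Proposition \ref{p:local} and Zorn's lemma, \eqref{reg}-\eqref{constr} has a non-extendable solution $U^\kappa$ on some interval $[0,T^*)$. Consider the conditions
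\begin{equation}\label{boot}
h\ge\frac{h_{\min}}2,\qquad\fa\ge\frac{\fa_{\min}}2,\qquad\delta\,\|\ds u\|_{L^\infty}\le C_0+1,\qquad\cF\le C_0+1 .
\end{equation}
As long as they hold, $\cF$ controls $|\zeta|_{H^N}$, $\|u_{(\alpha)}\|_2$ and $\|\omega\|_{H^{N-1}}$. Furthermore,
\[
\|\pa u\|_2\le\|u_{(\alpha)}\|_2+\big(|\zeta|_{H^N}+|\nabla b|_{H^{N-1}}\big)\,\delta\,\|\ds u\|_{L^\infty}.
\]
Lemma \ref{l:alg} then gives $\cN\le C_1$, so $K$ is of the form \eqref{const}. By Proposition \ref{p:dt} and Theorem \ref{t:energy}, the four quantities
\[
|\partial_th|_{L^\infty},\qquad|\partial_t\fa|_{L^\infty},\qquad\delta\,\|\partial_t\ds u\|_{L^\infty},\qquad\frac{d\cF}{dt}
\]
are at most $C_2\max(\delta,|\nabla P|_{L^\infty_tH^N_X})$. We choose $T_0=\min(1,h_{\min},\fa_{\min})/(8C_2)$. By continuity, \eqref{boot} holds on $[0,T]\cap[0,T^*)$.

Suppose that $T^*\le T$. Then $\nabla U^\kappa\in L^2(0,T^*;H)$ by Theorem \ref{t:energy}. Being bounded in $H$ and Lipschitz in $L^2$, $U^\kappa$ has a weak limit in $H$ at $T^*$. This limit satisfies \eqref{constr} and $h\ge h_{\min}/2$, so Proposition \ref{p:local} extends the solution. This contradiction shows that $T^*>T$.

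\smallskip
\emph{Step 2: existence.} On $[0,T]$, the $U^\kappa$ are uniformly bounded in $H$ and uniformly Lipschitz in $H^{N-2}$. Along a sequence $\kappa\to0$, they converge weakly in $H$ for every $t$. By the weak continuity of $\cA$, the limit solves \eqref{reg}-\eqref{constr} with $\kappa=0$. It satisfies $\cN\le C_1$, $h\ge h_{\min}/2$ and $\fa\ge\fa_{\min}/2$, and it is a regular solution of \eqref{Euler} by Remark \ref{r:RT}. Proposition \ref{p:equiv} and Theorem \ref{t:dc} (ii) give the solution of \eqref{CL} and the bound on $\cE$.

\smallskip
\emph{Step 3: uniqueness.} By Proposition \ref{p:equiv}, it suffices to consider two regular solutions $(\zeta^l,u^l,p^l)$, $l=1,2$, which agree at a time $t_0$ where $\fa\ge\fa_{\min}/2$, and to show that they agree shortly after $t_0$. Constants may now depend on the solutions and on the parameters.

We use the physical variables $(X,y)$, in which $\D$ is the usual gradient and the surfaces are $y=\ell\zeta^l$, with $\ell=\eps\sqrt\mu$. Let $\Omega$ be the intersection of the two fluid domains. Its upper boundary $\Gamma$ is the graph of $\ell\min(\zeta^1,\zeta^2)$. We equip $\Gamma$ with the measure $dX$ and with the normal $n_\Gamma$ whose last component is $1$. Set $\xi=\zeta^1-\zeta^2$ and, in $\Omega$, $v=u^1-u^2$ and $q=p^1-p^2$. Then
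\[
\partial_tv+\eps\,u^1\cdot\D v+\eps\,v\cdot\D u^2+\rho\,e_3\times v+\D q=0,\qquad\D\cdot v=0 .
\]
The boundary $\Gamma$ moves with $u^1$ where $\xi\le0$, and with $u^2=u^1-v$ where $\xi>0$. Hence
\[
\frac12\frac d{dt}\int_\Omega|v|^2+\int_\Gamma q\,v\cdot n_\Gamma\le C\int_\Omega|v|^2+\int_\Gamma|v|^3\le C\int_\Omega|v|^2 .
\]
The last inequality uses $\int_\Gamma|v|^3\le C\int_\Omega|v|^2(|v|+|\partial_yv|)$ and the Lipschitz bound on $v$.

On the part of $\Gamma$ where $\xi>0$, we have $y=\ell\zeta^2$ and $n_\Gamma=\ul n^1+\ell\nabla\xi$. The boundary conditions of the two solutions give there
\[
q=m_1\xi,\qquad\big|v\cdot n_\Gamma-\sqrt\mu\,(\partial_t+\eps\ul V^1\cdot\nabla)\xi\big|\le C|\xi|,
\]
where, with $\xi_\pm=\max(\pm\xi,0)$,
\[
m_1(t,X)=1-\ell\int_0^1\partial_yp^1\big(t,X,\ell\zeta^1-s\ell\xi_+\big)\,ds .
\]
The function $m_1$ is defined for all $X$. It is bounded and Lipschitz in $(t,X)$, by \eqref{pbound} and Proposition \ref{p:dt}, and it equals $\fa$ at $t_0$. After an integration by parts, the contribution of $\{\xi>0\}$ to $\int_\Gamma q\,v\cdot n_\Gamma$ is $\frac{\sqrt\mu}2\frac d{dt}\int m_1\xi_+^2$, up to an error at most $C|\xi|_2^2$. The set $\{\xi<0\}$ is treated by exchanging the two solutions, which gives a weight $m_2$. Where $\xi=0$, $q$ vanishes on $\Gamma$. Thus
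\[
\frac d{dt}\Big(\int_\Omega|v|^2+\sqrt\mu\int_{\RD}\big(m_1\xi_+^2+m_2\xi_-^2\big)\Big)\le C\Big(\int_\Omega|v|^2+|\xi|_2^2\Big).
\]
Near $t_0$ we have $m_1,m_2\ge\fa_{\min}/4$. Gronwall's lemma gives $\xi=0$ and $v=0$.
\end{proof}

\appendix

\section{Useful estimates}

We gather here the standard facts used above. The first one is the Sobolev product rule in dimension at most three, with its consequences by the Leibniz formula.

\begin{lemma}\label{l:prod}
On $\RD$ or $\cS$, we have $H^2\subset L^\infty$, and $H^{k_1}\cdot H^{k_2}\subset H^l$ for integers such that $0\le l\le\min(k_1,k_2)$ and $k_1+k_2\ge l+2$. In particular,
\[
\|fg\|_{H^{N-1}}\le C\big(\|f\|_{H^{N-1}}\|g\|_{H^{N-2}}+\|f\|_{H^{N-2}}\|g\|_{H^{N-1}}\big).
\]
A bounded function $q$ with gradient in $H^{N-2}$ is a multiplier of $H^k$ for $0\le k\le N-1$. For any multi-index $\nu\neq0$,
\begin{align*}
\|[\partial^\nu,q]f\|_{H^l}&\le C\|\nabla_{X,z}q\|_{H^{N-2}}\|f\|_{H^{|\nu|+l-1}}&&\text{if }|\nu|+l\le N-1,\\
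\|[\partial^\nu,q,f]\|_2&\le C\|\nabla_{X,z}q\|_{H^{N-2}}\|f\|_{H^{N-1}}&&\text{if }|\nu|\le N.
\end{align*}
If $\nu$ is horizontal, $\nabla_{X,z}q$ can be replaced by $\nabla q$.
\end{lemma}

\begin{lemma}\label{l:trace}
There is an absolute constant $C$ such that
\[
|\fP\ul f|_2\le C\|\nf f\|_2\qquad\text{and}\qquad\|\nf e^{z\sqrt\mu|D|}g\|_2\le C|\fP g|_2 .
\]
\end{lemma}

\begin{proof}
We take the Fourier transform in $X$ and set $s=\sqrt\mu|\xi|$. For the first bound, multiply $|\hat f(\xi,0)|^2\le\int_{-1}^0(|\hat f|^2+2|\hat f||\partial_z\hat f|)\,dz$ by $|\xi|^2/(1+s)$. For the second, use $\int_{-1}^0e^{2sz}dz\le C/(1+s)$.
\end{proof}

\begin{lemma}\label{l:green}
If one of $q$ and $v$ belongs to $H^1(\cS)$ and the other to $\Lambda H^1(\cS)$, then
\[
\langle\D q,hv\rangle+\langle hq,\D\cdot v\rangle=\mu^{-1/2}\big(\langle\ul q,\ul v\cdot\ul n\rangle-\langle q_b,v_b\cdot n_b\rangle\big).
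\]
\end{lemma}

\begin{proof}
For smooth functions, we integrate the first identity of \eqref{ident} applied to $qv$. An element of $\Lambda H^1(\cS)$ lies in $L^2$, its first derivatives lie in $\Lambda L^2$, and its traces lie in $H^{-1/2}$. The formula thus extends by density.
\end{proof}

\begin{lemma}\label{l:energy}
Let $V,W\in L^\infty(0,T;W^{1,\infty}(\cS))$ with $\ul W=W_b=0$, and let $m(t,X)$ be bounded and Lipschitz. If $\Lambda f$ and $\Lambda^{-1}\cL f$ belong to $L^2((0,T)\times\cS)$, then $f\in\mathcal C([0,T];L^2)$ and
\begin{align*}
\frac12\frac d{dt}\int m f^2+\kappa\int m|\nabla f|^2=\langle\cL f,mf\rangle&-\kappa\int f\,\nabla m\cdot\nabla f\\
&+\frac12\int\big(\partial_tm+\eps\nabla\cdot(mV)+\eps m\,\partial_zW\big)f^2 .
\end{align*}
The same holds on $\RD$, without $W$.
\end{lemma}

\begin{proof}
Extend $f$, $W$ and $r=\cL f-\eps V\cdot\nabla f$ by zero outside $\cS$. Since $W$ vanishes on $\partial\cS$, it remains Lipschitz and $(\partial_t-\kappa\Delta+\eps W\partial_z)f=r$ in $\R^{d+1}$. Let $J_k$ be a sequence of mollifiers in $(X,z)$. Friedrichs' lemma states that $[J_k,W\partial_z]f\to0$ in $L^2$ when $W$ is Lipschitz and $f\in L^2$. So $J_kf$ solves the same equation with a source $r_k$ such that $\Lambda^{-1}(r_k-r)\to0$ in $L^2$. The energy identity for $J_kf-J_lf$ shows that $J_kf$ converges in $\mathcal C([0,T];L^2)$. We then pass to the limit in the weighted identity for $J_kf$, and integrate the term in $V$ by parts.
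\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{ABZ} T. Alazard, N. Burq and C. Zuily. Cauchy theory for the gravity water waves system with non localized initial data. arXiv:1305.0457.

\bibitem{Alinhac} S. Alinhac. Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels. \emph{Comm. Partial Differential Equations} 14 (1989), 173--230.

\bibitem{AL} B. Alvarez-Samaniego and D. Lannes. Large time existence for 3D water-waves and asymptotics. \emph{Invent. Math.} 171 (2008), 485--541.

\bibitem{CL} A. Castro and D. Lannes. Well-posedness and shallow-water stability for a new Hamiltonian formulation of the water waves equations with vorticity. \emph{Indiana Univ. Math. J.} 64 (2015), 1169--1270.

\bibitem{CS} D. Coutand and S. Shkoller. Well-posedness of the free-surface incompressible Euler equations with or without surface tension. \emph{J. Amer. Math. Soc.} 20 (2007), 829--930.

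\bibitem{Fradin} T. Fradin. Free-surface Euler equations with density variations, and shallow-water limit. arXiv:2507.06889.

\bibitem{FM} T. Fradin and B. Melinand. Large-time existence for the gravity water waves equations. arXiv:2611.32994.

\bibitem{IPTT} M. Ifrim, B. Pineau, D. Tataru and M. A. Taylor. Sharp Hadamard local well-posedness, enhanced uniqueness and pointwise continuation criterion for the incompressible free boundary Euler equations. arXiv:2309.05625.

\bibitem{Iguchi} T. Iguchi. A shallow water approximation for water waves. \emph{J. Math. Kyoto Univ.} 49 (2009), 13--55.

\bibitem{KL} T. Kato and C. Y. Lai. Nonlinear evolution equations and the Euler flow. \emph{J. Funct. Anal.} 56 (1984), 15--28.

\bibitem{Lannes05} D. Lannes. Well-posedness of the water-waves equations. \emph{J. Amer. Math. Soc.} 18 (2005), 605--654.

\bibitem{LannesBook} D. Lannes. \emph{The water waves problem: mathematical analysis and asymptotics}. Mathematical Surveys and Monographs 188, AMS, 2013.

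\bibitem{Lindblad} H. Lindblad. Well-posedness for the motion of an incompressible liquid with free surface boundary. \emph{Ann. of Math.} 162 (2005), 109--194.

\bibitem{LZ} C. Luo and J. Zhang. Compressible gravity-capillary water waves with vorticity: local well-posedness, incompressible and zero-surface-tension limits. arXiv:2211.03600.

\bibitem{MR} N. Masmoudi and F. Rousset. Uniform regularity and vanishing viscosity limit for the free surface Navier-Stokes equations. \emph{Arch. Ration. Mech. Anal.} 223 (2017), 301--417.

\bibitem{Mel} B. Melinand. Coriolis effect on water waves. \emph{ESAIM Math. Model. Numer. Anal.} 51 (2017), 1957--1985.

\bibitem{Temam} R. Temam. On the Euler equations of incompressible perfect fluids. \emph{J. Funct. Anal.} 20 (1975), 32--43.

\bibitem{Wu} S. Wu. Well-posedness in Sobolev spaces of the full water wave problem in 3-D. \emph{J. Amer. Math. Soc.} 12 (1999), 445--495.

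\end{thebibliography}

\end{document}
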